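# A short proof of local regularity and derivative estimates for the hypodissipative Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the three-dimensional Navier–Stokes equations with dissipation $(-\Delta)^s$, $3/4<s<1$, Kwon and Ożański proved that locally bounded weak solutions are smooth in space. They deduced endpoint weak-$L^p$ bounds for the derivatives of suitable weak solutions. We give a short, self-contained proof of both results. It uses no commutator estimates, no Hardy spaces and no earlier $\varepsilon$-regularity theorem, and it removes all pressure hypotheses from the local statements.

## 1. Introduction

Fix $3/4<s<1$, and put $\Lambda=(-\Delta)^{1/2}$, $L=\Lambda^{2s}$ and $\Pi=(-\Delta)^{-1}\operatorname{div}\operatorname{div}$. A *Leray–Hopf solution* on $\mathbb R^3\times(0,T)$ is a distributional solution $u\in L^\infty_tL^2_x\cap L^2_t\dot H^s_x$ of
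$$\partial_tu+Lu+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0, \tag{1}$$
with $p=\Pi(u\otimes u)$, that satisfies the energy inequality. In particular, $2\int_0^T\|\Lambda^su\|_2^2\,dt\le\|u_0\|_2^2$. We use the representative that is weakly continuous in time. A *suitable* solution also satisfies the local energy inequality
$$\partial_t|u|^2+\operatorname{div}\big((|u|^2+2p)u\big)+2u\cdot Lu\le0, \tag{2}$$
where $\langle u\cdot Lu,\phi\rangle=\iint\Lambda^su\cdot\Lambda^s(\phi u)$.

In [TY] and [KO], suitability is formulated through the Caffarelli–Silvestre extension $u^*(x,y)$. That formulation implies (2). Indeed, take the test function $\xi=\phi(x,t)\zeta(y)$ with $\zeta=1$ near $0$. After one integration by parts, the terms containing $u^*$ combine into $2\overline C_s\iint y^{1-2s}\,\overline\nabla u^*:\overline\nabla(\xi u^*)$. This equals $2\langle u\cdot Lu,\phi\rangle$, by the formula $Lu=-\overline C_s\lim_{y\to0}y^{1-2s}\partial_yu^*$ of [CS]. The extension is not used again.

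### Previous results

Tang and Yu [TY] constructed suitable solutions and extended the partial regularity theorem of Caffarelli, Kohn and Nirenberg [CKN] to them. For $s=1$, Vasseur [V] estimated higher derivatives by rescaling along trajectories; see [CV, VY] for refinements.

For $3/4<s<1$, Kwon and Ożański proved a local smoothness theorem [KO, Theorem 1.1] and an $\varepsilon$-regularity theorem [KO, Theorem 1.3]. From these they deduced the cases $n=1,2$ of Theorem 1 below [KO, Theorem 1.2]. I know of no other proof of these results. The recent estimates in [WWWZ] concern different norms and require $s>5/6$.

### Statements

**Theorem 1.** *Let $u$ be a suitable solution, let $n\ge1$, and put $p_n=\frac{2(3s-1)}{n+2s-1}$. For every bounded open $K\subset\mathbb R^3$ and every $t_0\in(0,T)$,*
$$\|\nabla^nu\|^{p_n}_{L^{p_n,\infty}(t_0,T;\,L^{p_n,\infty}(K))}+\|\nabla^nu\|^{p_n}_{L^{p_n,\infty}(K\times(t_0,T))}\le C_{n,s}\Big(\|u_0\|_2^2+\frac{|K|}{t_0^{2-1/s}}\Big).$$
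*Here each $u(\cdot,t)$ is smooth on an open set of full measure, and $\nabla^nu$ is the classical derivative on that set. For $n=1,2$ it is also the distributional derivative.*

For the local statements we shift time and write
$$I_r=(-r^{2s},0),\qquad Q_r=B_r\times I_r,\qquad \langle x\rangle=1+|x|.$$
A solution *in a moving frame* is a field
$$v(x,t)=u(x+\gamma(t),t)-\dot\gamma(t),\qquad \dot\gamma\ \text{Lipschitz}.$$
This includes $v=u$. Fix $\psi\in C_c^\infty(B_1)$ with $\int\psi=1$, and set
$$W(t)=\int_{\mathbb R^3}\frac{|v(x,t)|^2}{\langle x\rangle^{5}}\,dx,\qquad [v(t)]^2=\int_{B_5}\!\int_{B_5}\frac{|v(x,t)-v(y,t)|^2}{|x-y|^{3+2s}}\,dx\,dy .$$

**Theorem 2 (bounded implies smooth).** *Let $v$ be a Leray–Hopf solution in a moving frame, with $\|v\|_{L^\infty(Q_1)}+\int_{I_1}W\,dt\le M$. Then $|\nabla^nv|\le C(n,r,M,s)$ in $Q_r$ for all $n\ge0$ and $r<1$.*

**Theorem 3 (small implies bounded).** *There is $\varepsilon=\varepsilon(s,\psi)\in(0,1)$ with the following property. Let $v$ be a suitable solution in a moving frame such that*
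$$\int v(x,t)\psi(x)\,dx=0\quad(t\in I_2),\qquad \int_{I_2}\big(W+[v]^2\big)\,dt\le\varepsilon^2 .$$
*Then $|v|\le1$ in $Q_1$. Hence $|\nabla^nv|\le C_n=C(n,s)$ in $Q_{1/2}$, by Theorem 2.*

The local theorems in [KO] are phrased with the Hardy–Littlewood maximal operator $\mathcal M$. They follow in a stronger form.

**Corollary 4.** *Let $\delta=\frac{2s}{6-s}$ and $\mathcal F=\big(\mathcal M|\Lambda^su|^{2/(1+\delta)}\big)^{1+\delta}$.*

*(a) If $u$ is a Leray–Hopf solution and $\|u\|_{L^\infty(Q_1)}+\iint_{Q_1}\mathcal F\le c$, then $|\nabla^nu|\le C(n,r,c,s)$ in $Q_r$ for all $n\ge0$ and $r<1$.*

*(b) If $u$ is suitable, $\int u\psi\,dx=0$ on $I_2$, and $\int_{I_2}[u]^2dt+\iint_{Q_2}\mathcal F$ is small enough in terms of $s$ and $\psi$, then $|\nabla^nu|\le C(n,s)$ in $Q_{1/2}$ for all $n\ge0$.*

Parts (a) and (b) are Theorems 1.1 and 1.3 of [KO] with several hypotheses deleted, including all those on the pressure. The conclusion of [KO, Theorem 1.1] is printed with $Q_1$, but it is an interior estimate: the question it answers concerns a smaller cylinder, and its proof shrinks $Q_1$ to $Q_{1/2}$. We prove it on every $Q_r$ with $r<1$.

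### What is new

The main contribution is the proof. The argument in [KO] uses five localized commutator lemmas, fractional Leibniz rules, a Hardy-space pressure estimate proved by paraproducts, a Poincaré inequality with a grand maximal function, and the $\varepsilon$-regularity theorem of [TY]. We use none of these, because of three observations.

1. The operator $\nabla^2\Pi$ has a kernel of size $|x|^{-5}$. So $W$ controls the distant part of the pressure, up to an affine function.
2. The dissipation density $\int|u(x)-u(y)|^2|x-y|^{-3-2s}dy$ is itself nonlocal. Since $3+2s<5$, its integral over a ball controls $W$ in a frame with zero mean velocity.
3. Cutting off the source in Duhamel's formula, instead of the solution, produces no spatial commutators.

The other ideas are borrowed. The use of trajectories in Section 5 and the first energy bound in Section 4 follow [V] and [KO]. The induction with a backward heat kernel is that of [CKN]. Splitting kernels into near and far parts is classical; see [LR].

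## 2. Preliminaries

Implicit constants may depend on $s$, $\psi$, fixed cutoffs and the order of differentiation.

### Kernels

A *multiplier of degree $d$* is a Fourier multiplier whose symbol is smooth off the origin and homogeneous of degree $d$. Thus $\Pi$ has degree $0$, $\mathbb P\operatorname{div}:=\operatorname{div}+\nabla\Pi$ has degree $1$, and $L$ has degree $2s$.

**Lemma 5.** *If $\mathcal T$ is a multiplier of degree $d\ge0$, the kernel of $\mathcal Te^{-tL}$ is $O\big((|x|+t^{1/(2s)})^{-3-d}\big)$ for $t\ge0$, $(x,t)\neq(0,0)$.*

*Proof.* Decompose the symbol smoothly into dyadic pieces $|\xi|\sim\mu$. By rescaling and integration by parts, the kernel of such a piece is at most $C\mu^{3+d}(1+\mu|x|+\mu t^{1/(2s)})^{-4-d}$. Sum over $\mu\in2^{\mathbb Z}$. ∎

If $d>0$, then $\mathcal T$ maps test functions to $O(\langle x\rangle^{-3-d})$ functions with integral zero. By duality it acts on $L^1(\langle x\rangle^{-3-d}dx)$, annihilates constants, and satisfies
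$$|\mathcal TF(x)|\lesssim\int\frac{|F(y)|}{|x-y|^{3+d}}\,dy\qquad(x\notin\operatorname{supp}F). \tag{3}$$
The bound (3) also holds for $d=0$ and $F\in L^2$.

Let $\Gamma_t$ be the kernel of $e^{-tL}$. By Bochner's subordination formula it is an average of Gaussians, so $\Gamma_t>0$ and $\int\Gamma_t=1$.

### Dissipation

Write $Lg(x)=c_s\,\mathrm{p.v.}\!\int\frac{g(x)-g(y)}{|x-y|^{3+2s}}dy$, and define
$$D[g](x)=c_s\int\frac{|g(x)-g(y)|^2}{|x-y|^{3+2s}}\,dy .$$
Expanding the square, as in [CC], gives
$$2g\cdot Lg=L|g|^2+D[g],\qquad \int D[g]=2\|\Lambda^sg\|_2^2. \tag{4}$$
By density this holds for all $g\in H^s$, the first identity in the sense of distributions.

We use two standard facts [DPV, §§5–6]. Multiplication by a function in $C_c^\infty(B_5)$ maps $H^s(B_5)$ boundedly into $H^s(\mathbb R^3)$. Also, since $s>3/4$, $H^s$ embeds in $L^4$, both on $\mathbb R^3$ and on balls. By scaling,
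$$\|g\|_{L^4(B_r)}^2\lesssim r^{-3/2}\int_{B_r}\big(|g|^2+r^{2s}D[g]\big). \tag{5}$$

### Moving frames

**Lemma 6.** *Let $v$ be a Leray–Hopf solution in a moving frame, and put $q(x,t)=p(x+\gamma,t)+\ddot\gamma\cdot x$. Then $(v,q)$ satisfies (1), and it satisfies (2) if $(u,p)$ does. Moreover,*
$$\nabla^2q=(\nabla^2\Pi)(v\otimes v). \tag{6}$$

*Proof.* By mollification, test functions that are smooth in $x$ and Lipschitz in $t$ are admissible. Put $b=\dot\gamma$ and $(U,\pi)=(u,p)(x+\gamma,t)$, so that $v=U-b$. Changing variables in (1) and (2) gives
$$\partial_tU+LU+(v\cdot\nabla)U+\nabla\pi=0,$$
$$\partial_t|U|^2+\operatorname{div}(|U|^2v+2\pi U)+2U\cdot LU\le0 .$$
The first relation is (1) for $(v,q)$. Subtract its scalar product with $2b$ from the second. Since
$$\partial_t|U|^2-2b\cdot\partial_tU=\partial_t|v|^2+2\operatorname{div}\big((\dot b\cdot x)v\big),$$
the result is (2) for $(v,q)$.

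Finally, $\Pi(b\otimes U)=\Pi(U\otimes b)=0$ because $\operatorname{div}U=0$, and $\nabla^2\Pi$ annihilates the constant $b\otimes b$. This gives (6). ∎

## 3. Proof of Theorem 2

We gain half a derivative at a time. For integers $j\ge0$ put $X^j=W^{j,\infty}$ and $X^{j+1/2}=C^{j,1/2}$. These spaces are algebras. Let $O_t$ be the kernel of $e^{-tL}\mathbb P\operatorname{div}$. We claim that
$$\|O_t*F\|_{X^{\alpha+1/2}}\lesssim t^{-3/(4s)}\|F\|_{X^\alpha}\qquad(0<t\le1,\ \ \alpha=0,\tfrac12,1,\dots). \tag{7}$$
With $\ell=t^{1/(2s)}$, Lemma 5 gives
$$\|O_t\|_1\lesssim\ell^{-1},\qquad\|\nabla O_t\|_1\lesssim\ell^{-2},\qquad\int|x|^{1/2}|\nabla O_t|\,dx\lesssim\ell^{-3/2}.$$
The case $\alpha=0$ follows from the first two bounds and the inequality $[g]_{C^{1/2}}^2\lesssim\|g\|_\infty\|\nabla g\|_\infty$. The case $\alpha=\frac12$ follows from the first and third, since $\int\nabla O_t=0$. Differentiating $F$ gives the other cases.

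Now suppose that $v$ is bounded in $L^\infty(I_R;X^\alpha(B_R))$ for some $R\le1$, as it is for $\alpha=0$ and $R=1$. Let $r<R$. It suffices to bound $v$ in $L^\infty(I_r;X^{\alpha+1/2}(B_r))$, since finitely many such steps prove the theorem.

Choose $\eta\in C_c^\infty(B_R)$ and a smooth function $\theta(t)$ supported in $\{t>-R^{2s}\}$, both equal to $1$ near $\overline{Q_r}$. Set
$$w(t)=-\int_{-1}^tO_{t-\tau}*(\theta\eta\,v\otimes v)(\tau)\,d\tau .$$
Since $3/(4s)<1$, estimate (7) bounds $w$ in $L^\infty(I_1;X^{\alpha+1/2}(\mathbb R^3))$.

Let $k\ge2$. By Lemma 6,
$$(\partial_t+L)(\theta\nabla^kv)=\theta'\nabla^kv-\theta\,(\nabla^k\mathbb P\operatorname{div})(v\otimes v).$$
Both $\nabla^kv$ and the right side lie in $L^\infty_tH^{-k-3}_x$, so Duhamel's formula holds, as one sees by taking Fourier transforms. In $Q_r$ it reads
$$\nabla^k(v-w)(t)=\int_{-1}^t\Big(\nabla^k\Gamma_{t-\tau}*(\theta'v)-\nabla^kO_{t-\tau}*\big(\theta(1-\eta)\,v\otimes v\big)\Big)d\tau .$$
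Both sources vanish near $\overline{Q_r}$. Thus $|x-y|+(t-\tau)^{1/(2s)}\gtrsim\langle y\rangle$ whenever $(x,t)\in Q_r$, $\tau<t$, and $(y,\tau)$ lies in the support of a source. Lemma 5 gives
$$\|\nabla^k(v-w)\|_{L^\infty(Q_r)}\lesssim\int_{I_1}\!\int\frac{|v|+|v|^2}{\langle y\rangle^5}\,dy\,d\tau\lesssim M^{1/2}+M\qquad(k\ge2).$$
The function $v-w$ is itself bounded in $Q_r$, so interpolation bounds its first derivatives too. Hence $v=w+(v-w)$ has the required regularity. ∎

By weak continuity, the resulting bounds hold at every time in $I_r$, and at $t=0$ if the solution is defined there.

## 4. Proof of Theorem 3

Put $N^2=W+[v]^2$, so that $\int_{I_2}N^2\,dt\le\varepsilon^2$. Suprema in time are essential suprema.

### Step 1. The far field is a small force

Take $\eta\in C_c^\infty(B_5)$ with $\eta=1$ on $B_4$, and define
$$V=\eta v,\qquad P=\Pi(V\otimes V),\qquad f=-\nabla(q-P)-L(v-V).$$
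The Sobolev embedding and Plancherel's theorem give
$$\|V\|_{H^s}^2+\|V\|_4^2+\|P\|_2\lesssim N^2. \tag{8}$$
In $B_3\times I_2$ we have
$$\partial_tV+LV+\operatorname{div}(V\otimes V)+\nabla P=f .$$
Test this equation with $\psi$. Since $\int V\psi=0$ at all times, (8) gives $|\int f\psi|\lesssim N+N^2$. Next, by (6),
$$\nabla f=-(\nabla^2\Pi)\big((1-\eta^2)\,v\otimes v\big)-\nabla L\big((1-\eta)v\big).$$
Both multipliers have degree at least $2$, so (3) gives $|\nabla f|\lesssim N^2+N$ in $B_3$. Therefore
$$\int_{I_2}\|f\|_{L^\infty(B_3)}\,dt\lesssim\varepsilon. \tag{9}$$

### Step 2. The energy bound

By Lemma 6 and (4), the local energy inequality in $B_3\times I_2$ becomes
$$(\partial_t+L)|V|^2+D[V]+\operatorname{div}\big((|V|^2+2P)V\big)\le2f\cdot V .$$
Let $\phi\ge0$ be smooth for $t\le0$ and supported in $B_3\times(-2^{2s},0]$, with
$$|(\partial_t-L)\phi|\lesssim1,\qquad\sup_t\int\phi\,dx\lesssim1. \tag{10}$$
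Test the inequality with $\phi$ up to time $t$, and consider the finite quantity
$$Y=\sup_{t<0}\int|V|^2\phi\,dx+\iint D[V]\,\phi .$$
The term $\iint|V|^2(\partial_t-L)\phi$ is $O(\varepsilon^2)$ by (8). The force term is $O(\varepsilon Y^{1/2})$ by (9) and Cauchy–Schwarz, so it can be absorbed by Young's inequality. Thus
$$Y\lesssim\varepsilon^2+\iint\big(|V|^2+|P|\big)|V|\,|\nabla\phi| . \tag{11}$$

First take $\phi=\xi^2$, where $\xi$ is a cutoff equal to $1$ on $B_2\times(-2,0]$. This is possible because $2^{2s}>2$. By (8), the integral in (11) is at most $C\varepsilon^2\sup_t\|\xi V\|_2\le C\varepsilon^2Y^{1/2}$. Absorbing again, we get
$$\sup_{-2<t<0}\int_{B_2}|V|^2\,dx\lesssim\varepsilon^2. \tag{12}$$

### Step 3. Induction on scales

Fix any point of $Q_1$ and translate it to the origin. The new $Q_1$ lies in the region covered by (12). Put $r_j=2^{-j}$ and
$$E_j=r_j^{-3}\Big(\sup_{t\in I_{r_j}}\int_{B_{r_j}}|V|^2\,dx+\iint_{Q_{r_j}}D[V]\Big).$$
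We show that $E_j\le\varepsilon$ for all $j\ge0$ if $\varepsilon$ is small. By (8) and (12), $E_0+E_1+E_2\lesssim\varepsilon^2$. So let $k\ge2$ and assume that $E_j\le\varepsilon$ for all $j\le k$.

Let $P_0=\Pi(1_{B_1}V\otimes V)$. By (3), $|\nabla(P-P_0)|\lesssim\|V\|_2^2$ in $B_{1/2}$. This gradient can therefore be included in $f$, and the bound (9) persists on $Q_{1/2}$. Hence (11) holds with $P_0$ in place of $P$ for test functions supported in $B_{1/2}\times(-2^{-2s},0]$.

*The flux at one scale.* Let $r=r_j$ with $1\le j\le k$. Split the source of $P_0$ at $|y|=2r$. Plancherel's theorem for the inner part and (3) for the outer part give
$$\big\||V|^2+|P_0|\big\|_{L^2(B_r)}\lesssim\|V\|_{L^4(B_{2r})}^2+r^{3/2}\int_{2r<|y|<1}\frac{|V|^2}{|y|^3}\,dy .$$
By (5), the first term on the right has integral $O(\varepsilon r^{3/2+2s})$ over $I_r$. For $t\in I_r$, the last integral is $O(j\varepsilon)$, since each dyadic shell contributes $O(\varepsilon)$. Also $\|V\|_{L^2(B_r)}\le\varepsilon^{1/2}r^{3/2}$ on $I_r$. By Cauchy–Schwarz,
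$$\iint_{Q_{r_j}}\big(|V|^2+|P_0|\big)|V|\lesssim j\,\varepsilon^{3/2}\,r_j^{3+2s}. \tag{13}$$

*The test function.* Let $G(x,t)=\Gamma_{r_k^{2s}-t}(x)$, so that $(\partial_t-L)G=0$. Fix a cutoff $0\le\chi\le1$ supported in $B_{1/2}\times(-2^{-2s},0]$ and equal to $1$ on $Q_{1/4}$. Put $\phi=\chi G$.

By Lemma 5, the function $(1-\chi)G$, its time derivative and its first two spatial derivatives are bounded uniformly in $k$. Hence so is
$$(\partial_t-L)\phi=-(\partial_t-L)\big((1-\chi)G\big).$$
Since also $\int\phi\,dx\le1$, condition (10) holds uniformly in $k$. Positivity and scaling of $\Gamma$, together with Lemma 5, give
$$\phi\gtrsim r_k^{-3}\ \text{ on }Q_{r_k},\qquad|\nabla\phi|\lesssim\sum_{j=1}^kr_j^{-4}\,1_{Q_{r_j}} .$$
Inserting these bounds and (13) into (11), we obtain
$$E_{k+1}\lesssim Y\lesssim\varepsilon^2+\varepsilon^{3/2}\sum_{j\ge1}j\,r_j^{2s-1}\lesssim\varepsilon^{3/2}.$$
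The constant is independent of $k$ and of the chosen point. So $E_{k+1}\le\varepsilon$ for small $\varepsilon$, which closes the induction.

The averages of $|v|^2$ over the cylinders $Q_{r_j}$ based at any point of the original $Q_1$ are therefore at most $\varepsilon$. Lebesgue differentiation gives $|v|\le1$ in $Q_1$. ∎

## 5. Proof of Theorem 1

Let $e(t)=\|\Lambda^su(t)\|_2^2$, extended by zero outside $(0,T)$. Let $e_\lambda(t)$ be its average over $(t-(2\lambda)^{2s},t)$.

**Claim.** *If $(2\lambda)^{2s}<t<T$, there is a set $S\subset\mathbb R^3$ with $|S|\lesssim\lambda^{6s-2}e_\lambda(t)$ such that, for all $x\notin S$ and $n\ge1$,*
$$|\nabla^nu(\cdot,t)|\le C_n\lambda^{-(n+2s-1)}\quad\text{in }B_{\lambda/2}(x).$$

*Proof.* The claim is invariant under replacing $u$ by $\lambda^{2s-1}u(\lambda x,t+\lambda^{2s}\tau)$. So we may assume that $\lambda=1$, that $t=0$, and that $u$ is defined for $\tau\in\overline{I_2}$.

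The field $\bar u(x,\tau)=\int u(x+y,\tau)\psi(y)\,dy$ is divergence free and bounded with all its spatial derivatives. It is Lipschitz in time, since (1) gives $|\partial_\tau\bar u|\lesssim\|u\|_2+\|u\|_2^2$. Let $\gamma_x$ solve
$$\dot\gamma_x=\bar u(\gamma_x,\tau),\qquad\gamma_x(0)=x .$$
Then $\dot\gamma_x$ is Lipschitz, and $x\mapsto\gamma_x(\tau)$ preserves Lebesgue measure.

Let $v_x$ be the solution in the frame $\gamma_x$, and let $W_x$ be the corresponding quantity $W$. By construction $\int v_x\psi=0$. Hence, by Cauchy–Schwarz and $3+2s<5$,
$$\frac{|v_x(y)|^2}{\langle y\rangle^5}\lesssim\int_{B_1}\frac{|v_x(y)-v_x(z)|^2}{\langle y\rangle^5}\,dz\lesssim\int_{B_1}\frac{|v_x(y)-v_x(z)|^2}{|y-z|^{3+2s}}\,dz .$$
Integrating in $y$ bounds $W_x$ by $C\int_{B_1}D[v_x]$. Therefore
$$W_x(\tau)+[v_x(\tau)]^2\lesssim\int_{B_5}D[u](\gamma_x(\tau)+z,\tau)\,dz .$$
Now integrate in $x$ and $\tau$. Preservation of measure and (4) give
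$$\int_{\mathbb R^3}\int_{I_2}\big(W_x+[v_x]^2\big)\,d\tau\,dx\lesssim\int_{I_2}e\,d\tau .$$
By Chebyshev's inequality, Theorem 3 applies to $v_x$ for all $x$ outside a set of measure $O(\int_{I_2}e)$. Since $\nabla^nv_x(z,0)=\nabla^nu(x+z,0)$ for $n\ge1$, the claim follows. ∎

We have $|S|\lesssim\lambda^{4s-2}\|u_0\|_2^2\to0$ as $\lambda\to0$. So each $u(\cdot,t)$ is smooth on an open set of full measure.

Given $A>0$, define $\lambda$ by $A=C_n\lambda^{-(n+2s-1)}$. Then $A^{p_n}\sim\lambda^{-(6s-2)}$. If $(2\lambda)^{2s}<t$, the claim applies. Otherwise $A^{p_n}\lesssim t^{-(3-1/s)}$. In both cases,
$$A^{p_n}\big|\{x\in K:|\nabla^nu(x,t)|>A\}\big|\lesssim e_\lambda(t)+|K|\,t^{-(3-1/s)}. \tag{14}$$
Integrate (14) over $(t_0,T)$ and use $\int e_\lambda\le\int e\le\|u_0\|_2^2$. This proves the bound in $L^{p_n,\infty}(K\times(t_0,T))$.

Taking instead the supremum over $A$ in (14) gives
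$$\|\nabla^nu(t)\|_{L^{p_n,\infty}(K)}^{p_n}\lesssim\mathcal Me(t)+|K|\,t^{-(3-1/s)} .$$
The one-dimensional maximal inequality $\|\mathcal Me\|_{L^{1,\infty}}\lesssim\|e\|_1$ now proves the bound for the iterated norm.

It remains to identify the distributional derivative for $n=1,2$, where $p_n>1$. Let $u_\kappa$ be a standard spatial mollification of $u$ at scale $\kappa$. If $\kappa<\lambda/2$, the claim gives (14) for $u_\kappa$ as well. If $\kappa\ge\lambda/2$, Chebyshev's inequality and Plancherel's theorem give
$$|\{|\nabla^nu_\kappa(t)|>A\}|\lesssim A^{-2}\kappa^{2s-2n}e(t)\lesssim\lambda^{6s-2}e(t).$$
So for almost every $t$, the family $\nabla^nu_\kappa(t)$ is bounded in $L^{p_n,\infty}(K)$, and hence uniformly integrable. It converges almost everywhere to the classical derivative, and therefore in $L^1(K)$. Thus the two derivatives agree. ∎

## 6. Proof of Corollary 4

This section only translates the hypotheses of [KO] into ours. Fix a time, and put $g=\Lambda^su$, $H^2=\int_{B_1}\mathcal F$ and $m=\int u\psi$. Both parts of the corollary follow from Theorems 2 and 3 once we show that
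$$\int\frac{|u-m|^2}{\langle x\rangle^5}\,dx\lesssim H^2. \tag{15}$$
Indeed, $|m|\lesssim c$ in part (a), and $m=0$ in part (b). The growth bound behind (15) also appears in [KO]; here is a proof.

Let $a=2/(1+\delta)>1$ and $R\ge1$. By the definition of $\mathcal M$,
$$R^{-3}\int_{B_R}|g|^a\lesssim\inf_{B_1}\mathcal M|g|^a\lesssim H^a .$$
Write $u=C|x|^{s-3}*g=u_1+u_2$, where $u_1$ comes from $g1_{B_{2R}}$. Define $b$ by $1/b=1-\delta/2$. Then $1/a+1/b=3/2$, and $(3-s)b<3$ because $\delta<2s/3$. Young's inequality gives
$$\|u_1\|_{L^2(B_R)}\lesssim\big\||x|^{s-3}\big\|_{L^b(B_{3R})}\|g\|_{L^a(B_{2R})}\lesssim R^{3/2+s}H .$$
In $B_R$, summing over dyadic shells and using $s<1$, we have
$$|\nabla u_2|\lesssim\int_{|y|>2R}|g|\,|y|^{s-4}\,dy\lesssim R^{s-1}H .$$
So there are constants $m_R$ with $\|u-m_R\|_{L^2(B_R)}\lesssim R^{3/2+s}H$. It follows that $|m_1-m|\lesssim H$ and $|m_{2R}-m_R|\lesssim R^sH$. Hence
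$$\int_{B_R}|u-m|^2\lesssim R^{3+2s}H^2\qquad(R=1,2,4,\dots).$$
Multiplying by $R^{-5}$ and summing proves (15). ∎

**Remark (the pressure estimate).** Although it is no longer needed, the bound
$$\|\mathcal R^nLp\|_1\lesssim\|\Lambda^su\|_2^2$$
of [KO], where $\mathcal R$ is the Riesz transform, also follows from Lemma 5. For $\sigma>0$, the kernel $k_\sigma$ of $e^{-\sigma L}\mathcal R^nL\Pi$ is $O(|x|^{-3-2s})$, uniformly in $\sigma$. As in Lemma 6, $k_\sigma*(u\otimes u)$ is unchanged when a constant vector is subtracted from $u$. At the point $x$, subtract $u(x)$ to get
$$|e^{-\sigma L}\mathcal R^nLp|(x)\lesssim D[u](x).$$
Now let $\sigma\to0$ and use (4). For related increment formulas and Hardy-space estimates for the pressure, see [C] and [LZ].

## References

[C] P. Constantin, *Local formulas for the hydrodynamic pressure and applications*, arXiv:1309.5789.

[CC] A. Córdoba, D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004), 511–528.

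[CKN] L. Caffarelli, R. Kohn, L. Nirenberg, *Partial regularity of suitable weak solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 35 (1982), 771–831.

[CS] L. Caffarelli, L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. Partial Differential Equations 32 (2007), 1245–1260.

[CV] K. Choi, A. Vasseur, *Estimates on fractional higher derivatives of weak solutions for the Navier–Stokes equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014), 899–945.

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.

[KO] H. Kwon, W. S. Ożański, *Local regularity of weak solutions of the hypodissipative Navier–Stokes equations*, J. Funct. Anal. 282 (2022). Theorem numbers refer to arXiv:2010.12105.

[LR] P. G. Lemarié-Rieusset, *Recent Developments in the Navier–Stokes Problem*, Chapman & Hall/CRC, 2002.

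[LZ] D. Li, X. Zhang, *A regularity upgrade of pressure*, arXiv:2106.11852.

[TY] L. Tang, Y. Yu, *Partial regularity of suitable weak solutions to the fractional Navier–Stokes equations*, Comm. Math. Phys. 334 (2015), 1455–1482.

[V] A. Vasseur, *Higher derivatives estimate for the 3D Navier–Stokes equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010), 1189–1204.

[VY] A. Vasseur, J. Yang, *Second derivatives estimate of suitable solutions to the 3D Navier–Stokes equations*, Arch. Ration. Mech. Anal. 241 (2021), 683–727.

[WWWZ] Y. Wang, W. Wei, G. Wu, D. Zhou, *On space-time derivative estimates for the fractional Navier–Stokes equations*, arXiv:2609.12864.
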